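\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
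\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The pseudoconvexity problem for complex solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homogeneous spaces of solvable complex Lie groups admit a plurisubharmonic exhaustion, and thereby answer a question of Farooki and Gilligan.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex manifold is \emph{pseudoconvex} if it carries a continuous plurisubharmonic exhaustion. Every connected complex Lie group is pseudoconvex \cite{Kaz73}, and so is every homogeneous space of a connected nilpotent complex Lie group \cite{Huc10}. This is no longer true for \emph{solvmanifolds}, that is, for quotients $G/H$ of a connected solvable complex Lie group by a closed complex subgroup: the threefold on which Coeur\'e and Loeb based their counterexample to the Serre problem \cite{CL85} is not pseudoconvex.

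The main result of this paper decides which solvmanifolds are pseudoconvex. To state it, we may take $G$ to be simply connected. Its commutator subgroup $G'$ is then simply connected and nilpotent, and we let $S$ be the smallest connected real Lie subgroup of $G'$ which contains $H\cap G'$. The Lie algebra $\fs$ of $S$ is a real subspace of the complex Lie algebra $\fg$ of $G$, and it is stable under $\Ad(H)$.

\begin{thmA}\label{thm:main}
Let $G$ be a simply connected solvable complex Lie group, let $H$ be a closed complex subgroup of $G$ and set $X:=G/H$. Then the following are equivalent:
\begin{enumerate}[\normalfont (a)]
\item $X$ has a smooth plurisubharmonic exhaustion,
\item $X$ is pseudoconvex,
\item $X$ is disc-convex,\footnote{This means that analytic discs whose boundaries stay in a compact set also stay in a compact set, see Section \ref{sec:prelim}.}
\item for every $h\in H$, all eigenvalues of $\Ad(h)$ on $\fs/(\fs\cap i\fs)$ have modulus one.
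\end{enumerate}
\end{thmA}

The following was asked recently by Farooki and Gilligan in their study of plurisubharmonic functions on solvmanifolds \cite[Question 9.5]{FG26}.

\begin{question}
Let $G/\Gamma$ be a solvmanifold with $\Gamma$ discrete, and assume that the spectrum of $\Ad(\gamma)$ lies on the unit circle for each $\gamma\in\Gamma$. Is $G/\Gamma$ pseudoconvex?
\end{question}

Theorem \ref{thm:main} gives a positive answer, for arbitrary isotropy groups:

\begin{corA}\label{cor:question}
Let $X=G/H$ be a solvmanifold. If all eigenvalues of the isotropy representation of $H$ on $\fg/\fh$ have modulus one, then $X$ has a smooth plurisubharmonic exhaustion.
\end{corA}

The assumption of Corollary \ref{cor:question} is far from necessary, since condition (d) ignores both the directions outside $\fs$ and the complex directions inside $\fs$. In fact, pseudoconvexity can often be read off from the fundamental group alone.

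\begin{thmA}\label{thm:pi1}\
\begin{enumerate}[\normalfont (a)]
\item A solvmanifold with virtually nilpotent fundamental group has a smooth plurisubharmonic exhaustion.
\item A polycyclic group which is not virtually nilpotent has a subgroup of finite index which is the fundamental group of a non-pseudoconvex solvmanifold.
\end{enumerate}
\end{thmA}

Part (a) applies to all K\"ahler solvmanifolds, whose fundamental groups are virtually nilpotent by \cite{OR88}. For other fundamental groups the complex structure matters: Example \ref{exa:diffeo} gives two diffeomorphic solvmanifolds, exactly one of which is pseudoconvex.

Hirschowitz \cite{Hir75} solved the Levi problem for homogeneous manifolds which have a continuous plurisubharmonic exhaustion. For solvmanifolds our proof shows that no exhaustion has to be given in advance.

\begin{thmA}\label{thm:stein}
A solvmanifold $X$ is Stein if and only if it is disc-convex and every holomorphic map $\C\to X$ with relatively compact image is constant.
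\end{thmA}

Finally, the solvable groups are exactly those for which the Question has a positive answer.

\begin{thmA}\label{thm:nonsolvable}
Let $G$ be a connected complex Lie group which is not solvable. Then $G$ has a discrete subgroup $\Gamma\simeq\Z^2$ such that $\Ad(\Gamma)$ is unipotent and $G/\Gamma$ is not disc-convex.
\end{thmA}

\medskip

\noindent{\sc Methods and earlier work.}
The closest earlier result is due to Loeb \cite{Loe85}. He showed that a simply connected complex Lie group has a strictly plurisubharmonic function which is invariant under a given real form, and exhausts the quotient by it, precisely when that real form has purely imaginary spectrum. This covers the Question when $\Gamma$ is a lattice in a real form of $G$, and we use it as our source of plurisubharmonic functions. The structure of solvmanifolds which are \emph{assumed} to be pseudoconvex was studied in \cite{GMO13,Gil17}.

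The obstacle to applying Loeb's theorem in general is that $H$ need not be cocompact in any connected subgroup of $G$. We therefore replace $G$ by a triangular algebraic group, which changes $X$ only by a factor $(\C^*)^r$. This device goes back to Hochschild and Mostow \cite{HM64} and was applied to holomorphically separable solvmanifolds in \cite{HO86}. Inside the Zariski closure of $H$ we then construct a connected real subgroup which contains a subgroup of finite index of $H$ cocompactly. It is a variant of the syndetic hull of Fried and Goldman \cite{FrG83}. The additional point is that, under condition (d), the hull can be made to contain a maximal compact subgroup of the \emph{complex} Zariski closure, and this allows Loeb's function to descend from the universal cover.

For the converse we write down analytic discs which violate disc-convexity whenever (d) fails. They adapt the idea of \cite{CL85} to an arbitrary contracted vector of $\fs$ which does not lie in $i\fs$.

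\section{The nilpotent case}\label{sec:nilpotent}

In this section we recall why nilmanifolds are pseudoconvex, and indicate where the argument breaks down for solvable groups. Nothing here is used in the later proofs.

Let $\Gamma$ be a discrete subgroup of a simply connected nilpotent complex Lie group $G$. By Malcev's theorem, $\Gamma$ is cocompact in a connected real subgroup $Q$, with Lie algebra $\fq$. After splitting off a factor $\C^k$ from $G/\Gamma$, one may assume that $\fq+i\fq=\fg$. Then $\fq\cap i\fq$ is an ideal of $\fg$, and modulo this ideal $Q$ becomes a nilpotent real form. Loeb's theorem gives a plurisubharmonic function on $G$ which exhausts $G/Q$, and hence also $G/\Gamma$.

For solvable groups the first step fails, even when $\Ad(\Gamma)$ is unipotent. Let $G$ be $\C^2$ with the product $(z,w)(z',w')=(z+z',w+e^zw')$, and let $\Gamma$ be generated by $\gamma=(2\pi i,1)$. Since $\exp(z,w)=\big(z,w(e^z-1)/z\big)$, no nontrivial power of $\gamma$ lies on a one-parameter subgroup. On the other hand, connected subgroups of $G$ are contractible, so such a subgroup with an infinite cyclic cocompact lattice has real dimension one. Thus no subgroup of finite index in $\Gamma$ is cocompact in a connected subgroup of $G$.

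\section{Preliminaries}\label{sec:prelim}

Simply connected groups are understood to be connected. Lie algebras are denoted by the corresponding fraktur letters, and $H^0$ is the identity component of a Lie group $H$. We use freely that connected Lie subgroups of a simply connected solvable Lie group are closed and simply connected.

\subsection{Exhaustions and discs}

A real function $\varphi$ on a manifold is an \emph{exhaustion} if the sets $\{\varphi<c\}$ are relatively compact for all $c\in\R$. An \emph{analytic disc} in a complex manifold $X$ is a continuous map from the closed unit disc to $X$ which is holomorphic in the interior. By the theorems of Riemann and Carath\'eodory, we may equally use a closed rectangle as the source.

We call $X$ \emph{disc-convex} if for each compact set $K\subseteq X$ there is a compact set $K'\subseteq X$ which contains every analytic disc with boundary in $K$. By the maximum principle, pseudoconvex manifolds are disc-convex. A product of disc-convex manifolds is disc-convex.

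\subsection{Two known results}

The first is the half of the main theorem of \cite{Loe85} which we need.

\begin{thm}[Loeb]\label{thm:loeb}
Let $B$ be a simply connected solvable complex Lie group and let $R\subseteq B$ be a connected real subgroup such that $\mathfrak b=\fr\oplus i\fr$. Assume that for each $\xi\in\fr$ the eigenvalues of $\ad(\xi)$ are purely imaginary. Then there is a smooth strictly plurisubharmonic function on $B$ which is invariant under right translations by $R$ and induces an exhaustion of $B/R$.
\end{thm}

The second is due to Rosenlicht \cite{Ros63}.

\begin{thm}[Rosenlicht]\label{thm:rosenlicht}
Let $B$ be a connected solvable complex linear algebraic group and let $L\subseteq B$ be an algebraic subgroup. Then $B/L$ is isomorphic to $(\C^*)^a\times\C^b$ for some $a,b\geq0$. In particular, it is affine.
\end{thm}

If $L$ is connected, then the principal bundle $B\to B/L$ is trivial. Indeed, let $L_u$ be the unipotent radical of $L$. The torus bundle $B/L_u\to B/L$ has a section, since $B/L$ has trivial Picard group. The pullback of $B\to B/L_u$ by this section is a torsor under a unipotent group over an affine variety, so it has a section as well. Consequently, for every closed complex subgroup $H\subseteq L$ we have
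\begin{equation}\label{eq:product}
B/H\simeq(B/L)\times(L/H).
\end{equation}

\subsection{The algebraic hull}

From now until the end of Section \ref{sec:discs}, the groups $G$, $H$, $G'$ and $S$ and the manifold $X$ are as in Theorem \ref{thm:main}, and we set
$$\fm:=\fs\cap i\fs.$$
The next lemma is well known, see \cite{HM64,HO86}. We include a proof in the form we need.

\begin{lem}\label{lem:hull}
The group $G$ is a closed normal subgroup of a connected linear algebraic group $\widehat G$ of upper triangular matrices such that:
\begin{enumerate}[\normalfont (a)]
\item $G'$ is a unipotent algebraic subgroup of $\widehat G$,
\item if $T$ is a maximal torus of $\widehat G$, then $(t,gH)\mapsto tgH$ is a biholomorphic map $T\times X\to\widehat G/H$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theorems of Ado and Lie, $\fg$ has a faithful representation by upper triangular matrices, which integrates to a representation $\rho_1$ of $G$. The exponential maps of $G'$ and of unipotent groups are bijective, so $\rho_1$ maps $G'$ isomorphically onto a unipotent algebraic group. Let $\rho_2$ be the composite of $G\to G/G'\simeq\C^k$ with an embedding of $\C^k$ as a unipotent algebraic group of upper triangular matrices. Then $\rho_1\oplus\rho_2$ is injective. We identify $G$ with its image and let $\widehat G$ be its Zariski closure. This gives (a).

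As $G'$ is Zariski closed, it is normal in $\widehat G$ and $\widehat G/G'$ is commutative. Hence $G$ is normal in $\widehat G$, and $\widehat G/G'=T\times V$ for a vector group $V$. The projection $\widehat G\to\C^k$ to the second block factors through $V$, so the linear map $G/G'\to V$ is injective. Its image is Zariski dense, hence it is bijective. Therefore, the multiplication $T\ltimes G\to\widehat G$ is a bijective homomorphism of complex Lie groups, and thus an isomorphism. It follows that $G$ is closed in $\widehat G$ and that (b) holds.
\end{proof}

We also regard $\widehat G$ as a real algebraic group, by means of the inclusion $\GL_N(\C)\subseteq\GL_{2N}(\R)$, and speak of \emph{real Zariski closures}. Without this qualification, the Zariski topology is the complex one.

\begin{lem}\label{lem:S}
The following statements hold.
\begin{enumerate}[\normalfont (a)]
\item The group $S$ is the real Zariski closure of any subgroup of finite index in $H\cap G'$, and $S=C\cdot(H\cap G')$ for a compact set $C$. In particular, $SH/H$ is compact.
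\item Let $H_1\subseteq H$ be a subgroup which contains $H\cap G'$, and let $A$ be its real Zariski closure. Then $S$ is a normal subgroup of $A$, and $A/S$ is commutative.
\item We have $H^0\cap G'=\exp(\fh\cap\fg')$ and $\fh\cap\fg'\subseteq\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
The real algebraic subgroups of the unipotent group $G'$ are exactly its connected real Lie subgroups. This gives the first claim in (a). The second is Malcev's theorem that a closed subgroup of a unipotent real algebraic group is cocompact if it is Zariski dense, see \cite[Chapter II]{Rag72}.

The group $H$ normalises $H\cap G'$, hence also $S$, and $[H,H]\subseteq S$. Since $S$ is real algebraic, both properties pass to $A$. Moreover, $S\subseteq A$ by (a). This proves (b).

The image of $H^0$ in $G/G'$ is a vector subspace, so it is simply connected. Hence $H^0\cap G'$ is connected. It is a complex subgroup of $S$, which gives (c).
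\end{proof}

\section{Construction of exhaustions}\label{sec:exhaustion}

In this section we show that condition (d) of Theorem \ref{thm:main} is sufficient. The main step is the construction of a connected hull. Condition (d) enters it twice: it forces a maximal compact torus to preserve the real subspace $\fs$, and it makes the spectrum of the hull purely imaginary modulo complex directions.

Let $L\subseteq\widehat G$ be the identity component of the Zariski closure of $H$.

\begin{prop}\label{prop:Q}
Assume condition {\normalfont (d)} of Theorem \ref{thm:main}. Then there exist an open subgroup $H_2\subseteq H$ of finite index and a closed connected real subgroup $Q\subseteq L$ such that:
\begin{enumerate}[\normalfont (a)]
\item $H_2\subseteq Q$ and $Q/H_2$ is compact,
\item the map $\pi_1(Q)\to\pi_1(L)$ is surjective,
\item $\fq+i\fq=\fl$,
\item for each $\xi\in\fq$ the eigenvalues of $\ad(\xi)$ on $\fq/(\fq\cap i\fq)$ are purely imaginary.
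\end{enumerate}
\end{prop}

\begin{proof}
We divide the argument into four steps.

\medskip

\emph{Step 1.}
The group $H_1:=H\cap L$ has finite index in $H$ and is Zariski dense in $L$. It contains $H\cap G'$, because the unipotent elements of a complex algebraic group lie in its identity component. Let $A\subseteq L$ be the real Zariski closure of $H_1$. By Lemma \ref{lem:S}(b), the group $S$ is normal in $A$ and $A/S$ is commutative.

The complex subspaces $\fm$ and $\fs_\C:=\fs+i\fs$ of $\fl$ are stable under $H_1$, and hence under $L$. Thus
$$E:=\fs_\C/\fm$$
is a representation of $L$. The subspace $\fs/\fm$ is a real form of $E$, and the corresponding conjugation $\sigma\colon E\to E$ commutes with $A$.

By the Lie--Kolchin theorem, the eigenvalues of $g\in L$ on $E$ are the values $\chi_1(g),\dots,\chi_r(g)$ of algebraic characters of $L$. By assumption we have $|\chi_j|^2=1$ on $H_1$. These are real algebraic equations, so
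\begin{equation}\label{eq:unitary}
|\chi_j(a)|=1\quad\text{for all }a\in A\text{ and all }j.
\end{equation}

By the Levi decomposition \cite{Mos56} we may write $A=A_r\ltimes A_u$, where $A_u=A\cap L_u$ and $A_r$ is a real algebraic subgroup. The group $A_r$ embeds into the torus $L/L_u$ and contains the unipotent parts of its elements. Hence it is commutative and consists of semisimple elements, so it lies in a maximal torus $D$ of $L$ by \cite[Theorem 10.6]{Bor91}. Since $A$ is Zariski dense in $L$ and $D\simeq L/L_u$, the group $A_r$ is Zariski dense in $D$. Let $D_c$ be the maximal compact subgroup of $D$.

\medskip

\emph{Step 2.}
We claim that $D_c$ normalises $S$ and $A$, and acts trivially on $A/S$.

Let $E=\bigoplus E_\chi$ be the weight decomposition under $D$. By \eqref{eq:unitary}, the group $A_r$ acts on $\sigma(E_\chi)$ by the character $\overline\chi=\chi^{-1}$. Distinct characters of $D$ have distinct restrictions to the Zariski dense subgroup $A_r$, and therefore
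$$\sigma(E_\chi)=E_{\chi^{-1}}.$$
As every character is unitary on $D_c$, it follows that $D_c$ commutes with $\sigma$. Hence $D_c$ preserves $\fs/\fm$, and thus also $\fs$.

The action of $A_r$ on $\fa_u$ is completely reducible, and it is trivial on $\fa_u/\fs$. Hence $\fa_u=\fs\oplus W$ for a real subspace $W$ which is fixed pointwise by $A_r$. By Zariski density, $W$ is fixed pointwise by $D$. Therefore, $D_c$ normalises $A_u=\exp\fa_u$ and acts trivially on $A_u/S$. Since $D_c$ commutes with $A_r$, the claim follows.

Consequently, $P:=D_cA$ is a closed subgroup of $L$ with finitely many connected components, $S$ is normal in $P$, and $P/S$ is commutative. Moreover, \eqref{eq:unitary} holds on all of $P$.

\medskip

\emph{Step 3.}
Set $H_2:=H_1\cap P^0$. This is an open subgroup of finite index in $H$ which contains $H\cap G'$. With $C$ as in Lemma \ref{lem:S}(a), the group
$$J:=D_cSH_2=D_cCH_2$$
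is closed, and $J/H_2$ is compact.

The quotient $Z:=P^0/D_cS$ is a connected commutative Lie group, so $Z\simeq(S^1)^a\times\R^b$. The image $\Lambda$ of $J$ in $Z$ is closed. Hence the projection of $\Lambda$ to $\R^b$ is a closed subgroup, and it is cocompact in its linear span $V$. Thus $\Lambda$ is cocompact in $(S^1)^a\times V$. We define $Q$ as the preimage of $(S^1)^a\times V$ in $P^0$. Then $Q$ is closed and connected, and $Q/J$ is compact. This proves (a). Part (b) holds since $Q$ contains $D_c$, which is a deformation retract of $L$.

\medskip

\emph{Step 4.}
The algebraic subgroup $S_\C:=\exp\fs_\C$ of $L$ contains $[H_1,H_1]$, hence it contains $[L,L]$. Therefore, $L/DS_\C$ is a vector group. The image of $Q$ in it is a real subspace, which is Zariski dense because $H_2$ is Zariski dense in $L$. So this subspace spans $L/DS_\C$ over $\C$. Since $Q$ contains $D_c$ and $S$, the space $\fq+i\fq$ also contains the Lie algebra of $DS_\C$. This gives (c).

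Finally, $Q$ acts trivially on $\fq/\fs$, and by Step 2 it acts on $\fs/\fm$ with eigenvalues of modulus one. Since $\fm\subseteq\fq\cap i\fq$, all eigenvalues of $\Ad(\exp\xi)$ on $\fq/(\fq\cap i\fq)$ have modulus one for $\xi\in\fq$. This is (d).
\end{proof}

We can now apply Loeb's theorem.

\begin{thm}\label{thm:sufficient}
Assume condition {\normalfont (d)} of Theorem \ref{thm:main}. Then $X$ has a smooth plurisubharmonic exhaustion. If every holomorphic map $\C\to X$ with relatively compact image is constant, then the exhaustion can be chosen strictly plurisubharmonic.
\end{thm}

\begin{proof}
Let $H_2$ and $Q$ be as in Proposition \ref{prop:Q}, and set $\fn:=\fq\cap i\fq$. This is a complex subspace with $[\fq,\fn]\subseteq\fn$, hence it is an ideal of $\fl$ by Proposition \ref{prop:Q}(c).

\medskip

\emph{Step 1.}
Let $\widetilde L$ be the universal cover of $L$, and let $N\subseteq\widetilde L$ be the connected subgroup with Lie algebra $\fn$. The preimage $\widetilde Q\subseteq\widetilde L$ of $Q$ is connected by Proposition \ref{prop:Q}(b). The group $B:=\widetilde L/N$ is simply connected and solvable, and by Proposition \ref{prop:Q}(c) and (d) its subgroup $R:=\widetilde Q/N$ satisfies the assumptions of Theorem \ref{thm:loeb}.

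Pull back the function given by that theorem to $\widetilde L$. The pullback is smooth, plurisubharmonic and invariant under right translations by $\widetilde Q$. Hence it descends to a smooth plurisubharmonic function $\psi$ on $L/H_2$. By construction, $\psi$ is the composite of an exhaustion of $B/R=L/Q$ with the map $L/H_2\to L/Q$. This map is proper by Proposition \ref{prop:Q}(a), so $\psi$ is an exhaustion.

\medskip

\emph{Step 2.}
By \eqref{eq:product} we have $\widehat G/H_2\simeq(\widehat G/L)\times(L/H_2)$, and $\widehat G/L$ is affine. Adding to $\psi$ a smooth strictly plurisubharmonic exhaustion of the first factor, we obtain a smooth plurisubharmonic exhaustion $\psi'$ of $\widehat G/H_2$, and we may assume that $\psi'\geq0$. The sum of $\psi'$ over the fibres of the finite unramified covering $\widehat G/H_2\to\widehat G/H$ is a smooth plurisubharmonic exhaustion of $\widehat G/H$. By Lemma \ref{lem:hull}(b), $X$ is a closed submanifold of $\widehat G/H$. The restriction $\varphi$ of this sum to $X$ is the required function.

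\medskip

\emph{Step 3.}
Note that $\fh\subseteq\fn$, since $\fh$ is a complex subspace of $\fq$. If $\fh=\fn$, then $\psi$ is strictly plurisubharmonic, and so are $\psi'$ and $\varphi$. Otherwise, pick $\nu\in\fn\setminus\fh$. The map
$$\C\to\widehat G/H\simeq T\times X,\qquad z\mapsto\exp(z\nu)H$$
is not constant and takes values in the compact set $QH/H$. Its component in $T$ is constant by Liouville's theorem, so its component in $X$ is not. This proves the last statement.
\end{proof}

\section{Escaping discs}\label{sec:discs}

In this section we show that condition (d) of Theorem \ref{thm:main} is necessary. Suppose that $h\in H$ contracts a vector $\xi\in\fs$ with $i\xi\notin\fs$. Moving by real multiples of $\xi$ keeps us in a compact set, whereas moving by imaginary multiples does not. We look for a harmonic function on a long rectangle which vanishes on three sides, and whose size on the fourth side is absorbed by the contraction. If the rectangle is wide enough, then such a function can be very large at a fixed interior point.

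We first check that the imaginary direction does lead to infinity.

\begin{lem}\label{lem:escape}
Let $h\in H$ and $\xi\in\fs\setminus\fm$ be such that $\Ad(h)^k\xi\to0$ as $k\to+\infty$. Then the point $\exp(it\xi)H$ leaves every compact subset of $\widehat G/H$ as the real number $t$ tends to $+\infty$.
\end{lem}

\begin{proof}
Let $A$ be the real Zariski closure of $H$. By Lemma \ref{lem:S}(b), $\Ad(h)$ acts trivially on $\fa/\fs$, so every vector of $\fa$ which is contracted by $\Ad(h)$ lies in $\fs$. The vector $i\xi$ is contracted and does not lie in $\fs$. Hence $i\xi\notin\fa$, and there is $t_0\in\R$ with $\exp(it_0\xi)\notin A$.

Let $B$ be the complexification of the real algebraic group $\widehat G$, and let $A_\C\subseteq B$ be the complexification of $A$, so that $A_\C\cap\widehat G=A$. The group $B$ is connected and solvable, hence $B/A_\C$ is affine by Theorem \ref{thm:rosenlicht}. Choose a regular function $p$ on $B/A_\C$ which takes different values at the cosets of $1$ and of $\exp(it_0\xi)$. Then $p$ induces a continuous function on $\widehat G/H$. Since $i\xi$ is a nilpotent matrix, $p\big(\exp(it\xi)H\big)$ is a polynomial in $t\in\R$. It is not constant, so its modulus tends to infinity.
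\end{proof}

\begin{thm}\label{thm:necessary}
If condition {\normalfont (d)} of Theorem \ref{thm:main} fails, then $X$ is not disc-convex.
\end{thm}

\begin{proof}
The torus $T$ is disc-convex, so by Lemma \ref{lem:hull}(b) it suffices to show that $\widehat G/H$ is not disc-convex.

\medskip

\emph{Step 1.}
Let $h\in H$ have an eigenvalue of modulus different from one on $\fs/\fm$. Replacing $h$ by $h^{-1}$ if necessary, we may assume that this modulus is smaller than one. A positive power of $h$ lies in the identity component of the Zariski closure of the group generated by $h$. This component is a connected commutative complex Lie group, so its exponential map is surjective. After replacing $h$ by that power, there is thus a holomorphic homomorphism
$$a\colon\C\to\widehat G\quad\text{with}\quad a(1)=h.$$
The subspace of vectors of $\fs$ contracted by $\Ad(h)$ maps onto the corresponding subspace of $\fs/\fm$. Hence there exist $\xi\in\fs\setminus\fm$ and constants $\mu>0$ and $c>0$ such that
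\begin{equation}\label{eq:contract}
\|\Ad(h)^k\xi\|\leq ce^{-2\mu k}\quad\text{for all }k\geq0.
\end{equation}

\medskip

\emph{Step 2.}
For each integer $k\geq2$ consider the rectangle
$$\Pi_k:=\Big\{z=x+iy\ \Big|\ 0\leq x\leq k,\ |y|\leq\frac{\pi}{2\mu}\Big\}$$
and the function $f_k(z):=ie^{\mu k}\sinh(\mu z)$. Then
$$\im f_k(z)=e^{\mu k}\sinh(\mu x)\cos(\mu y).$$
This vanishes on the side $x=0$ and on the two horizontal sides of $\Pi_k$, and it lies between $0$ and $e^{2\mu k}$ on the side $x=k$. Define analytic discs by
$$F_k\colon\Pi_k\to\widehat G/H,\qquad F_k(z):=a(z)\exp\big(f_k(z)\xi\big)H.$$

Let $z=x+iy\in\partial\Pi_k$, and set $j:=\lfloor x\rfloor$ and $\xi_j:=\Ad(h)^j\xi\in\fs$. Since $a(z)=a(z-j)h^j$ and $h\in H$, we have
$$F_k(z)=a(z-j)\cdot\exp\big(i\im f_k(z)\,\xi_j\big)\cdot\exp\big(\re f_k(z)\,\xi_j\big)H.$$
The first factor lies in a compact subset of $\widehat G$ which does not depend on $k$. The second factor is the identity unless $x=k$. In that case $j=k$, and the argument of the exponential has norm at most $c$ by \eqref{eq:contract}. The last factor lies in $SH/H$, which is compact by Lemma \ref{lem:S}(a). Therefore, the boundaries of all the discs $F_k$ lie in one compact set.

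On the other hand,
$$F_k(1)=h\cdot\exp\big(ie^{\mu k}\sinh(\mu)\,\xi\big)H$$
leaves every compact set as $k\to\infty$ by Lemma \ref{lem:escape}. Hence $\widehat G/H$ is not disc-convex.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:stein} and of Corollary \ref{cor:question}}

In this section we combine the results of the two previous sections, and illustrate the criterion by an example.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by the maximum principle. By Theorem \ref{thm:necessary}, (c) implies (d), and by Theorem \ref{thm:sufficient}, (d) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
We may replace $G$ by its universal cover and $H$ by its preimage, since this changes neither $X$ nor the image of the isotropy representation. By Lemma \ref{lem:S}(c) we have $\fs\cap\fh\subseteq\fm$. Hence $\fs/\fm$ is a quotient of the real subrepresentation $\fs/(\fs\cap\fh)$ of $\fg/\fh$. The eigenvalues of $h\in H$ on it are thus among the eigenvalues of $h$ on $\fg/\fh$ and their complex conjugates. We conclude by Theorem \ref{thm:main}.
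\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
Stein manifolds have both properties, by the maximum principle and by Liouville's theorem. Conversely, if $X$ has both properties, then it has a smooth strictly plurisubharmonic exhaustion by Theorems \ref{thm:necessary} and \ref{thm:sufficient}. Hence it is Stein by \cite{Gra58}.
\end{proof}

\begin{exa}\label{exa:diffeo}
The polynomial $q(t)=t^3-t-1$ has one root in the interval $(1,2)$ and two non-real roots. Therefore,
$$x^3q(x+x^{-1})=x^6+2x^4-x^3+2x^2+1$$
has six distinct non-real roots $\alpha,\overline\alpha,\beta,\overline\beta,\beta^{-1},\overline\beta{}^{-1}$, where $|\alpha|=1$ and $|\beta|>1$. Let $\Lambda\simeq\Z^6$ be the quotient of $\Z[x]$ by this polynomial, and set $\Gamma:=\Z\ltimes\Lambda$, where the generator of $\Z$ acts by multiplication by $x$.

Let $\lambda=(\lambda_1,\dots,\lambda_4)$ be one of the two tuples
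$$\lambda'=(\alpha,\overline\alpha,\beta,\beta^{-1})\quad\text{and}\quad\lambda''=(\beta,\overline\beta,\alpha,\beta^{-1}).$$
Evaluation at $\lambda$ embeds $\Lambda$ as a lattice in the real subspace
$$\fs=\{(w,\overline w)\mid w\in\C\}\times\C^2\subseteq\C^4.$$
Choose logarithms of the $\lambda_j$, and let $G_\lambda:=\C\ltimes\C^4$, where $z\in\C$ acts diagonally with entries $\lambda_j^z$. Then $\Gamma$ is a discrete subgroup of $G_\lambda$ with $\Gamma\cap G_\lambda'=\Lambda$, and the generator of $\Z$ has eigenvalues $\lambda_1$ and $\lambda_2$ on $\fs/(\fs\cap i\fs)$. By Theorem \ref{thm:main}, the fivefold $G_{\lambda'}/\Gamma$ is pseudoconvex and the fivefold $G_{\lambda''}/\Gamma$ is not.

Both are oriented real vector bundles of rank $3$ over the mapping torus of $x$ acting on $(\Lambda\otimes\R)/\Lambda$, pulled back from the circle. Hence they are diffeomorphic. Note that neither Corollary \ref{cor:question} nor Theorem \ref{thm:pi1}(a) applies to $G_{\lambda'}/\Gamma$.
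\end{exa}

\section{Proof of Theorem \ref{thm:pi1}}

In this section we compare the action of $H$ on $\fs/\fm$ with commutators in the fundamental group.

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
We prove the two parts in turn.

\medskip

\emph{Step 1.}
For (a), write $X=G/H$ with $G$ simply connected, so that $\pi_1(X)\simeq H/H^0$. Let $H_1\subseteq H$ be a subgroup of finite index which contains $H^0$ and such that $H_1/H^0$ is nilpotent of class at most $c$, where $c\geq1$. Fix $h\in H_1$, and consider the real polynomial map
$$\kappa\colon S\to S,\qquad\kappa(s):=hsh^{-1}s^{-1}.$$
Its $c$-th iterate maps $H_1\cap G'$ into $H^0\cap G'$, and hence into the real algebraic subgroup $\exp\fm$ by Lemma \ref{lem:S}(c). Since $H_1\cap G'$ is real Zariski dense in $S$ by Lemma \ref{lem:S}(a), we obtain $\kappa^c(S)\subseteq\exp\fm$. Differentiating at the identity gives
$$\big(\Ad(h)-1\big)^c\,\fs\subseteq\fm.$$
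Thus every element of $H_1$ is unipotent on $\fs/\fm$. Each element of $H$ has a positive power in $H_1$, so its eigenvalues on $\fs/\fm$ are roots of unity. Now (a) follows from Theorem \ref{thm:main}.

\medskip

\emph{Step 2.}
For (b), recall that a polycyclic group has a subgroup $\Gamma$ of finite index which is a lattice in a simply connected solvable real Lie group $R$, see \cite[Theorem 4.28]{Rag72}. Let $G$ be the simply connected complex Lie group with Lie algebra $\fr\otimes\C$. Then $R$ is a closed subgroup of $G$, and $X:=G/\Gamma$ has fundamental group $\Gamma$. We assume that $X$ is pseudoconvex, and show that $\Gamma$ is virtually nilpotent.

As in the proof of Lemma \ref{lem:S}(c), the group $R\cap G'$ is connected. Hence $S\subseteq R$ and $\fm=0$. The group $\Gamma\cap G'$ is a lattice in $S$, so its logarithms generate a lattice in $\fs$ by \cite[Theorem 2.12]{Rag72}, and this lattice is stable under $\Ad(\Gamma)$. By Theorem \ref{thm:main} and by Kronecker's theorem, all eigenvalues of elements of $\Gamma$ on $\fs$ are roots of unity.

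By Lie's theorem applied to $G$, the action of $\Gamma$ on $\fs\otimes\C\subseteq\fg$ is triangular in a suitable basis. The diagonal characters have finite image, as $\Gamma$ is finitely generated. Their common kernel $\Gamma_1$ thus has finite index in $\Gamma$, and it acts unipotently on $\fs$. We can therefore refine the lower central series of $S$ to a $\Gamma_1$-stable series on whose quotients $\Gamma_1$ acts trivially. Since $[\Gamma_1,\Gamma_1]\subseteq S$, intersecting this series with $\Gamma_1$ shows that $\Gamma_1$ is nilpotent.
\end{proof}

\section{Proof of Theorem \ref{thm:nonsolvable}}

In this section $G$ is a connected complex Lie group which is not solvable. We transport to $G$ the classical elliptic bundle over $\C^2\setminus\{0\}$ which is homogeneous under $\SL_2(\C)$.

\begin{proof}[Proof of Theorem \ref{thm:nonsolvable}]
By the Levi decomposition, $\fg$ contains a copy of $\mathfrak{sl}_2(\C)$. This inclusion integrates to a homomorphism $\iota\colon\SL_2(\C)\to G$. Set
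$$e:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\Gamma_0:=\exp\big(\Z[i]\,e\big)\subseteq\SL_2(\C),\qquad\Gamma:=\iota(\Gamma_0).$$
The endomorphism $\ad(e)$ of $\fg$ is nilpotent and non-zero, so $w\mapsto\exp\big(w\ad(e)\big)$ is a closed embedding of $\C$. Hence $\Gamma\simeq\Z^2$ is discrete and $\Ad(\Gamma)$ is unipotent.

Taking the first column defines a map $\SL_2(\C)/\Gamma_0\to\C^2\setminus\{0\}$. It is a bundle with fibre $\C/\Z[i]$, and thus proper. For integers $k\geq1$ and for $|z|\leq1$ set
$$g_k(z):=\begin{pmatrix}z&-k\\1/k&0\end{pmatrix}.$$
For $|z|=1$ the first columns of these matrices lie in a compact subset of $\C^2\setminus\{0\}$ which does not depend on $k$. Therefore, the boundaries of the analytic discs $z\mapsto\iota\big(g_k(z)\big)\Gamma$ lie in one compact subset of $G/\Gamma$.

Now consider the continuous map $G/\Gamma\to\fg\setminus\{0\}$ given by $g\Gamma\mapsto\Ad(g)e$. It sends the centre of the $k$-th disc to
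$$g_k(0)\,e\,g_k(0)^{-1}=\begin{pmatrix}0&0\\-1/k^2&0\end{pmatrix},$$
which tends to $0$. Hence the centres are not contained in any compact subset of $G/\Gamma$, and $G/\Gamma$ is not disc-convex.
\end{proof}

\end{document}
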